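# Schrödinger cat states at and beyond the limit of a single photon counter

Claude

*Autonomous unpublished manuscript*

**Generalized photon subtraction heralds optical cat states with one photon counter, but the heralding probability falls rapidly with the cat amplitude $\alpha$. Here we derive the largest amplitude and the highest probability that this method allows, and we construct a source that exceeds both. For any Gaussian source and one counter, a count of $n$ photons supports at most $\alpha\simeq\tau_F^{1/3}n^{2/3}$ at fidelity $F>1/2$, where $\tau_F$ is fixed by an overlap between Gaussian and cubic phase states. Two squeezed vacua and a beam splitter attain this limit at any nonzero detector efficiency. At bounded squeezing and with an ideal counter, the optimal probability is $\exp[-\Theta(\alpha^{3/2})]$, and we obtain the constant in the exponent. A second counter cancels the wavefront distortion responsible for the limit. It gives $\alpha=[8(1-F)]^{1/10}n^{4/5}$ with probability $\exp[-O(\alpha^{5/4})]$. These analytical, asymptotic results show how heralded sources can be scaled toward large cat states.**

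## Introduction

Optical quantum processors need a steady supply of non-Gaussian states. Schrödinger cat states are a leading choice, because they can encode qubits directly [1] and can be bred into Gottesman–Kitaev–Preskill (GKP) states [2, 3]. Both uses require control of the amplitude and the fidelity together.

Most optical cats are heralded by counting photons in part of a Gaussian state [4]. In generalized photon subtraction (GPS), two squeezed vacua interfere and one output is counted. Its standard form gives $\alpha\approx\sqrt n$ from $n$ photons [5], as does homodyne conditioning of a Fock state [6]. Endo et al. recently implemented GPS in 10-ps wave packets and measured effective amplitudes of 1.09, 1.41 and 1.69 for $n=2$, 3 and 4 [7]. Short wave packets permit more attempts per second. The success probability of each attempt, however, still decreases exponentially with the required count.

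Several studies have reduced this cost. Hanamura et al. classified the states available from one counter and used the classification to lower photon requirements [8]. Korolev et al. optimized the two-mode circuit numerically and reported the fit $\alpha\approx0.40+0.78\,n^{0.73}$ at fidelity 0.99 [9]. They also found that a second counter improves the fidelity. Other work optimizes heralding probabilities [10, 11], photon catalysis [12] and iterative protocols [13], and breeding has reached $\alpha=2.47$ experimentally [14]. To our knowledge, neither the asymptotic amplitude limit of a single counter nor the associated rate limit has been established.

Here we determine both. The optimal amplitude exponent is $2/3$, and the bound holds even with displacements, losses and additional Gaussian measurements. The fitted exponent $0.73$ therefore cannot persist at large $n$. We then prove that two counters achieve the exponent $4/5$, which exceeds both values. At the same squeezing, their success probability is asymptotically higher than that of every GPS setting.

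## Results

### Cat states

We set $\hbar=1$ and $x=(a+a^\dagger)/\sqrt2$, and write

$$|C_{\alpha,\varphi}\rangle\propto|\alpha\rangle+e^{i\varphi}|-\alpha\rangle,\qquad\alpha>0 .$$

GPS produces squeezed cats, and a known squeezing can be undone. We therefore define the *cat fidelity* of a state $\varrho$ at amplitude $\alpha$ as

$$\sup_{U,\varphi}\ \langle C_{\alpha,\varphi}|U\varrho U^\dagger|C_{\alpha,\varphi}\rangle ,$$

where $U$ ranges over single-mode Gaussian unitaries. A coherent state already reaches $1/2$ at large $\alpha$, so we consider target fidelities $1/2<F<1$.

The one-counter limit is governed by the function

$$\Phi(\tau)=\sup_g\left|\langle0|\exp\!\Big(\frac{i\tau p^3}{6\sqrt2}\Big)|g\rangle\right|^2, \tag{1}$$

where $g$ ranges over pure Gaussian states. It decreases continuously and strictly from $\Phi(0)=1$ to $\Phi(\infty)=0$. It also satisfies (Supplementary Materials, S1)

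$$\Phi(\tau)\ge1-\frac{\tau^2}{96},\qquad \Phi(\tau)=1-\frac{\tau^2}{96}+O(\tau^3)\quad(\tau\to0). \tag{2}$$

We define $\tau_F$ by $\Phi(\tau_F)=F$. Thus $\tau_F\ge\sqrt{96(1-F)}$, with asymptotic equality as $F\to1$.

### Heralding circuit

A *one-counter source* is any Gaussian state of a signal mode and a herald mode, followed by photon counting on the herald. The state may be mixed or displaced. This definition includes optical loss, detector inefficiency, and auxiliary modes that are discarded or measured by homodyne or heterodyne detection.

For a pure entangled source, the count $n$ prepares

$$|\psi\rangle\propto U(a^\dagger+sa+\delta)^n|0\rangle, \tag{3}$$

with $U$ a Gaussian unitary, $s\ge0$ and $\delta\in\mathbb C$ [8]. GPS has $\delta=0$, and its squeezing levels and reflectivity determine $s$ (see Methods).

### Generated cat states

**Theorem 1.** *Let $F_n(\alpha)$ be the supremum of the cat fidelity over all one-counter sources and all counts up to $n$. If $\alpha\to\infty$ and $\alpha^3/n^2\to\tau\in[0,\infty]$, then*

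$$F_n(\alpha)\to\max\{\tfrac12,\Phi(\tau)\}. \tag{4}$$

*The largest amplitude at fidelity $F$ is therefore*

$$\alpha_{\max}=\big(\tau_F^{1/3}+o(1)\big)\,n^{2/3}. \tag{5}$$

*Two squeezed vacua, a beam splitter and a counter of any efficiency $\eta>0$ attain Eq. (5).*

The limit comes from the curvature of a Fock state's ring in phase space. For small $s$, GPS selects two opposite arcs of this ring. Longer arcs correspond to more strongly squeezed components, and hence to a larger cat once the squeezing is removed. The arcs are curved, however, and this adds a cubic phase proportional to $\alpha^3/n^2$. The same curvature underlies the cubic phase state of Ref. [2].

The optimal setting has $s\propto n^{-1/3}$. For equal squeezers with parameter $r$, the corresponding reflectivity is

$$R=\tfrac12-\tfrac14s\sinh2r+O(s^3).$$

At $F=0.99$, the leading approximation to $\tau_F$ gives $\alpha_{\max}\approx0.99\,n^{2/3}$. This is 4.9 at $n=11$, close to the value of about 5 found numerically in Ref. [9].

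### Generation rate

We next bound the available squeezing. Consider GPS with squeezing parameters at most $r$, an arbitrary beam splitter, a counter of efficiency $\eta$, and no other loss. As in Ref. [10], we accept every count whose state has cat fidelity at least $F$ at amplitude $\alpha$. Let $P(\alpha)$ be the supremum of the total acceptance probability.

**Theorem 2.** *Fix $r>0$, $\eta\in(0,1]$ and $F$, and put $n_\alpha=(\alpha^3/\tau_F)^{1/2}$. As $\alpha\to\infty$,*

$$-\ln P(\alpha)=(1+o(1))\times\begin{cases}2\,n_\alpha\ln\coth r,&\eta=1,\\ n_\alpha\ln n_\alpha,&\eta<1.\end{cases} \tag{6}$$

*In contrast, any fixed setting with $s>0$ requires a count of order at least $\alpha^2$ and succeeds with probability $\exp[-\Omega(\alpha^2)]$.*

The additional logarithm for $\eta<1$ arises because an undetected photon reverses the parity of the cat. Keeping such events rare requires a mean herald photon number of order $1/n_\alpha$.

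### Cat states from two counters

Two counters can herald a product of two Hermite functions, as in breeding [3]. The product oscillates at the sum and the difference of their frequencies. We choose the two scales so that the cubic distortions cancel in the difference, in the manner of Richardson extrapolation. A Gaussian filter suppresses the sum and is absorbed into the design of the source. The remaining distortion is quintic.

**Theorem 3.** *Fix $r>0$ and $F$. For all sufficiently large $n$, three squeezed vacua with parameters at most $r$, a passive interferometer and two ideal counters can herald a state with cat fidelity at least $F$ at amplitude*

$$\alpha=[8(1-F)]^{1/10}\,n^{4/5}. \tag{7}$$

*The counts are $n-\lfloor n/9\rfloor$ and $\lfloor n/9\rfloor$. Their probability is at least $e^{-O(n)}=\exp[-O(\alpha^{5/4})]$.*

At $F=0.99$, Eq. (7) gives $\alpha\approx0.78\,n^{4/5}$. Table 1 summarizes the results.

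**Table 1. Asymptotic performance at fixed fidelity.** Probabilities refer to undisplaced, lossless sources with bounded squeezing and ideal counters.

| Source | Amplitude | $-\ln(\text{probability})$ |
|---|---|---|
| GPS, fixed setting with $s>0$ | $O(n^{1/2})$ | $\Omega(\alpha^2)$ |
| One counter, optimal | $\tau_F^{1/3}n^{2/3}$ | $2\ln(\coth r)\,(\alpha^3/\tau_F)^{1/2}$ |
| Two counters, Theorem 3 | $[8(1-F)]^{1/10}n^{4/5}$ | $O(\alpha^{5/4})$ |

## Discussion

Theorems 1 and 2 identify the asymptotic capability of the circuit used in Ref. [7]. Adjusting the reflectivity to the target amplitude changes the photon requirement from order $\alpha^2$ to order $\alpha^{3/2}$. Displacements and extra Gaussian modes cannot lower it further. One more squeezer and one more counter reduce it to order $\alpha^{5/4}$. The resulting gain in probability multiplies the gain in repetition rate obtained from short wave packets.

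These laws also apply to the inputs of tree-type breeding, where each additional step requires a cat amplitude larger by $\sqrt2$ [7]. At fixed input fidelity, the count per cat then grows by a factor of 2 per step for fixed GPS. The factor is $2^{3/4}$ for optimal GPS and $2^{5/8}$ for the two-counter source.

Our results are theoretical and concern large $n$. They do not raise the measured four-photon amplitude of Ref. [7], which includes losses and uses a different definition. The upper bound in Theorem 1 covers lossy sources, but our constructions assume lossless squeezers and a lossless signal path. We have not proved that $4/5$ is optimal for two counters, and circuits with more counters are outside the scope of our bounds.

## Methods

### Heralded states

We use Bargmann functions, in which $a^\dagger\to z$ and $a\to\partial_z$, and denote the herald variable by $t$. Given a pure two-mode Gaussian state, apply a signal Gaussian unitary that makes the zero-count state the vacuum. After phase rotations, the Bargmann function is proportional to

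$$\exp\big(Bzt+\tfrac12Ct^2+Dt\big),\qquad B,C\ge0. \tag{8}$$

For $B>0$, the coefficient of $t^n$ gives Eq. (3) with $s=C/B^2$ and $\delta=D/B$. For $B=0$, the signal is Gaussian, which is the case $n=0$ of Eq. (3).

Every mixed Gaussian state is a mixture of displaced pure Gaussian states. Its heralded state is thus a mixture of the states (3), with the same count for all entangled components. Since the cat fidelity is convex, upper bounds need only be proved for Eq. (3).

Heterodyning the light lost before an inefficient counter gives one such decomposition. For a pure source it replaces $(B,C)$ by $(\sqrt\eta B,\eta C)$ and changes the linear terms. All components then have the original value of $s$.

### Photon statistics

For $D=0$, the signal state for $k$ herald photons has parity $(-1)^k$ in the frame of Eq. (8). Expanding in Fock states gives

$$\|(a^\dagger+sa)^k|0\rangle\|^2=k!\sum_j\frac{k!\,(s/2)^{2j}}{j!^2(k-2j)!}=\frac{k!}{\pi}\int_0^\pi(1+s\cos\theta)^k\,d\theta .$$

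Set $u=B^2+C$, $v=B^2-C$ and $\lambda(\theta)=B^2+C\cos\theta\in[v,u]$. The herald photon distribution is

$$P_k=\frac{\sqrt{(1-u)(1-v)}}{\pi}\int_0^\pi\lambda(\theta)^k\,d\theta,\qquad s=\frac{u-v}{u+v}. \tag{9}$$

Its generating function is that of a Gaussian state with principal variances $V_+=(1+u)/(1-u)$ and $V_-=(1+v)/(1-v)$, in vacuum units.

If both input squeezing parameters are at most $r$, the herald mean photon number is at most $\sinh^2r$. Hence $V_++V_-\le2\cosh2r$. Together with $V_+V_-\ge1$, this gives

$$|v|\le u\le\tanh r,\qquad v\le\tanh^2r. \tag{10}$$

For two orthogonally squeezed inputs with equal parameter $r'$ and reflectivity $R=(1-\epsilon)/2$, the variances are $V_\pm=\cosh2r'\pm\epsilon\sinh2r'$. Consequently,

$$s=\frac{2\epsilon}{(1-\epsilon^2)\sinh2r'},\qquad v\le\tanh^2r'\le u. \tag{11}$$

Every $s\ge0$ is therefore available at every $r'>0$.

### Hermite functions

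The normalized Hermite functions $h_n$ satisfy

$$\sum_n\frac{t^n}{\sqrt{n!}}h_n(y)=\pi^{-1/4}e^{-y^2/2+\sqrt2\,ty-t^2/2}. \tag{12}$$

It follows that $(a^\dagger-sa)^n|0\rangle$ has wave function proportional to $h_n(y)e^{-sy^2/2}$, with $y=x/\sqrt{1+s}$. This is a rotated GPS state with parameter $s$.

Let $N=2n+1$ and $c_n=2^{1/4}\pi^{-1/2}n^{-1/4}$. The Plancherel–Rotach formula [15, Theorem 8.22.9] states that, uniformly for $|bp|\le1/2$,

$$\frac{h_n(\sqrt N\,bp)}{c_n}=(1-b^2p^2)^{-1/4}\Big[\cos\!\Big(S(p)-\frac{n\pi}2\Big)+O(n^{-1})\Big], \tag{13}$$

where

$$S(p)=N\int_0^{bp}\!\sqrt{1-y^2}\,dy=Nb\,p-\frac{Nb^3}{6}p^3-\frac{Nb^5}{40}p^5+O(Nb^7p^7). \tag{14}$$

We also use the global bound $|h_n|\le\pi^{-1/4}$ [16]. In our applications, $b$ decreases as a power of $n$ and the Hermite functions multiply a fixed Gaussian in $p$. The region $|bp|>1/2$ is then negligible in $L^2$. By dominated convergence, errors in $S$ that vanish pointwise are also negligible in $L^2$.

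## Supplementary Materials

Throughout, $X=\sqrt2\alpha$, $\gamma=\tau/(6\sqrt2)$, and $Z$ is a standard normal variable. The probabilists' Hermite polynomials $\mathrm{He}_k$ satisfy $\mathbb E\,\mathrm{He}_k(Z)^2=k!$.

### S1. Properties of the limiting fidelity

**Reduction to a Gaussian average.** A pure Gaussian state has momentum wave function of modulus $(w/\pi)^{1/4}e^{-w(p-p_0)^2/2}$, with an arbitrary real quadratic phase. Completing the square gives

$$|\langle0|e^{i\gamma p^3}|g\rangle|^2=\frac{2\sqrt w}{1+w}\,e^{-wp_0^2/(1+w)}\left|\mathbb E\,e^{i[\gamma(1+w)^{-3/2}Z^3+\theta Z^2+\xi Z]}\right|^2,$$

where $\theta$ and $\xi$ range over all real numbers. The choice $p_0=0$ is therefore optimal. Define

$$m(\gamma,\theta)=\sup_\xi\big|\mathbb E\,e^{i(\gamma Z^3+\theta Z^2+\xi Z)}\big|,\qquad M(\gamma)=\sup_\theta m(\gamma,\theta).$$

Then

$$\Phi(\tau)=\sup_{w>0}\frac{2\sqrt w}{1+w}\,M\big(\gamma(1+w)^{-3/2}\big)^2. \tag{S1}$$

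**Monotonicity.** The function $M$ is positive and Lipschitz, with $M(0)=1$. Van der Corput's lemma [17] bounds an oscillatory integral on a finite interval by $O(\Lambda^{-1/k})$ when the $k$th derivative of its phase has modulus at least $\Lambda$, for $k\ge2$. After truncating the Gaussian tails, the case $k=3$ shows that $M(\gamma)\to0$ as $\gamma\to\infty$. The case $k=2$ shows that $m(\gamma,\theta)\to0$ as $|\theta|\to\infty$ at fixed $\gamma$.

For $0<q<1$, write $Z=\sqrt q\,Z_1+\sqrt{1-q}\,Z_2$ with independent standard normal variables. Conditioning on $Z_2$ gives

$$m(\gamma,\theta)\le\mathbb E\;m\big(\gamma q^{3/2},\ q\theta+3\gamma q\sqrt{1-q}\,Z_2\big).$$

For $\gamma>0$, the second argument is Gaussian with a fixed positive variance. It lies outside any given bounded interval with a probability bounded below uniformly in $\theta$. Outside a sufficiently large interval, the integrand is at most $M(\gamma q^{3/2})/2$. Hence $M(\gamma)<M(\gamma q^{3/2})$, and $M$ is strictly decreasing.

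The prefactor in Eq. (S1) vanishes as $w\to0$ and $w\to\infty$, so the supremum is attained. It follows that $\Phi$ is continuous, strictly decreasing, and tends to zero.

**Small distortion.** Choose $w=1$ and the linear phase that converts the cubic term into $(\tau/24)\mathrm{He}_3(Z)$. The overlap is then

$$\mathbb E\cos\!\big[(\tau/24)\mathrm{He}_3(Z)\big]\ge1-\tau^2/192 .$$

This proves the inequality in Eq. (2).

For the reverse estimate, let $\psi=e^{-i\gamma p^3}|0\rangle$. Expansion in $\gamma$ gives $|\langle3|\psi\rangle|^2=\tau^2/96+O(\tau^3)$. Any Gaussian $g$ with $|\langle\psi|g\rangle|^2\ge1-\tau^2/96$ lies within $O(\tau)$ of the vacuum, up to a phase. Its Bargmann function is proportional to $e^{\beta z+\beta'z^2}$ with $\beta,\beta'=O(\tau)$, so $\langle3|g\rangle=O(\tau^2)$. Therefore

$$1-|\langle\psi|g\rangle|^2=\|\psi-\langle g|\psi\rangle g\|^2\ge\big(|\langle3|\psi\rangle|-|\langle3|g\rangle|\big)^2=\frac{\tau^2}{96}+O(\tau^3).$$

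### S2. Optimal states from one counter

Suppose that $\alpha^3/n^2\to\tau\in(0,\infty)$. Fix $w>0$ and real $\theta,\xi$. Set $b=(X+\xi)/N$ and consider

$$\psi(p)\propto h_n(\sqrt N\,bp)\,e^{-wp^2/2+i\theta p^2}.$$

Up to a Gaussian unitary, this is a GPS state with

$$s=\frac{w}{Nb^2}\sim\frac{wn}{\alpha^2}=\Theta(n^{-1/3}).$$

Since $Nb^3/6\to\gamma$ and $Nb^5\to0$, Eqs. (13) and (14) give, up to normalization and an error $o(1)$ in $L^2$,

$$\psi(p)=\cos\!\big[(X+\xi)p-\gamma p^3-n\pi/2\big]\,e^{-wp^2/2+i\theta p^2}.$$

The cat with $\varphi=-n\pi$ has wave function proportional to $\cos(Xp-n\pi/2)e^{-p^2/2}$. In the norms and the overlap, terms oscillating at frequency $2X$ vanish by the Riemann–Lebesgue lemma. The normalized overlap tends to

$$\frac{w^{1/4}}{\sqrt\pi}\int e^{-(1+w)p^2/2+i\theta p^2}\cos(\gamma p^3-\xi p)\,dp=\langle0|e^{i\gamma p^3}|g\rangle,$$

where $g(p)=(w/\pi)^{1/4}e^{-wp^2/2+i\theta p^2-i\xi p}$. By S1, these states suffice for the supremum in Eq. (1). GPS therefore attains every limiting fidelity below $\Phi(\tau)$, with $s\to0$.

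### S3. Upper bound for one counter

**Proposition.** *Consider a sequence of states (3) with $\alpha\to\infty$, $n=o(\alpha^2)$, and cat fidelities tending to $F_*>1/2$. Then $s\to0$, the ratio $\alpha^3/n^2$ is eventually bounded, and each of its limit points $\tau$ satisfies $F_*\le\Phi(\tau)$.*

The proof takes weak limits around the two peaks, as in concentration-compactness arguments [18]. It suffices to obtain the conclusions along a further subsequence of any given subsequence, so we pass to subsequences freely. We absorb a nearly optimal Gaussian unitary into $U$. Coefficient names are local to this section.

**The two wave packets.** Let $\psi_\pm(x)=\psi(x\pm X)$, and assume that $\psi_\pm$ converge weakly to $\chi_\pm$. The translates $\chi_\pm(x\mp X)$ become orthogonal, so Bessel's inequality gives $\|\chi_+\|^2+\|\chi_-\|^2\le1$. Moreover,

$$F_*\le\tfrac12\big(|\langle0|\chi_+\rangle|+|\langle0|\chi_-\rangle|\big)^2. \tag{S2}$$

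Because $F_*>1/2$, both overlaps are nonzero.

**A quadratic equation.** Define

$$L_1=U(a^\dagger+sa+\delta)U^\dagger,\qquad L_2=UaU^\dagger,\qquad\nu=n+\tfrac12 .$$

Then $[L_2,L_1]=1$ and $L_1L_2\psi=n\psi$. Equivalently, $H\psi=0$, where

$$H=\tfrac12\{L_1,L_2\}-\nu=Ax^2+B\{x,p\}+Cp^2+2Dx+2Ep+G$$

has complex coefficients. The translated states are annihilated by

$$H_\pm=Ax^2+B\{x,p\}+Cp^2+2(D\pm AX)x+2(E\pm BX)p+G_\pm,$$

with $G_\pm=G+AX^2\pm2DX$. Whenever the rescaled coefficients converge, these equations pass to $\chi_\pm$ by testing against Schwartz functions.

Put $\Lambda=\max(|A|X,|B|X,|C|,|D|,|E|)>0$. If $G_+/\Lambda$ were unbounded, division by $G_+$ would give $\chi_+=0$ in the limit. The same applies to $G_-$. Thus $G_\pm=O(\Lambda)$, and subtraction gives $D=O(\Lambda/X)$.

Let $A',B',C',E'$ be the limits of $AX/\Lambda$, $BX/\Lambda$, $C/\Lambda$ and $E/\Lambda$. They are not all zero, and

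$$\big[C'p^2\pm2A'x+2(E'\pm B')p+G'_\pm\big]\chi_\pm=0 \tag{S3}$$

for some constants $G'_\pm$. If $A'=0$, each bracket is a polynomial in $p$ that annihilates a nonzero square-integrable function. Both polynomials then vanish, forcing $B'=C'=E'=0$, a contradiction. Hence $\Lambda=\Theta(|A|X)$.

In particular, $A\ne0$, and we can write

$$L_j\propto x+\rho_jp+k_jX,\qquad\rho_{1,2}=\mu\pm\rho,\qquad k_{1,2}=h\pm k.$$

The two proportionality factors multiply to $A$. The commutator therefore gives $1/A=2i\rho$, and

$$H/A=(x+\mu p+hX)^2-(\rho p+kX)^2-2i\nu\rho .$$

The bounds on $B$, $D$, $C$, $E$ and $G_\pm$ now read, respectively,

$$\mu=O(1),\quad h=O(X^{-1}),\quad\rho^2=O(X),\quad\rho k=O(1),\quad 1-k^2=\frac{2i\nu\rho}{X^2}+O(X^{-1}). \tag{S4}$$

**Exclusion of bounded $\rho$.** Suppose that $\rho$ stays bounded. Since $\nu=o(X^2)$, Eq. (S4) gives $k^2\to1$. After a phase-space reflection if necessary, $k_1\to1$ and $k_2\to-1$.

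Equation (S3) for $\chi_-$ becomes

$$\big[x+(\lim\rho_1)p+\text{const}\big]\chi_-=0.$$

A nonzero square-integrable solution requires $\operatorname{Im}\lim\rho_1>0$. Also $\operatorname{Im}\rho_2>0$, because $L_2$ annihilates $U|0\rangle$. Thus both $|1-i\rho_j|$ are eventually bounded above and bounded below by 1.

In the Bargmann representation, $L_j$ is proportional to

$$M_j=\partial_z+\frac{1+i\rho_j}{1-i\rho_j}\,z+\frac{2\alpha k_j}{1-i\rho_j}.$$

The difference $M_1-M_2$ is multiplication by an affine function $\Delta(z)$, whose slope $\beta$ is nonzero and bounded. Let $f_0$ be the Bargmann function of $U|0\rangle$, so that $M_2f_0=0$. The Bargmann function of $\psi$ is proportional to

$$f=M_1^nf_0=Qf_0,\qquad Q=(\partial_z+\Delta)^n1=(-\beta)^{n/2}\,\mathrm{He}_n\!\big(\Delta/\sqrt{-\beta}\big).$$

The zeros of $\mathrm{He}_n$ lie in $[-2\sqrt n,2\sqrt n]$. Wherever $|\Delta|>2\sqrt{n|\beta|}$, it follows that

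$$\left|\frac{Q'}{Q}\right|\le\frac{n|\beta|}{|\Delta|-2\sqrt{n|\beta|}}. \tag{S5}$$

The Bargmann function of $\psi_-$ is proportional to $e^{\alpha z}f(z-\alpha)$. Its logarithmic derivative at zero is $\langle1|\psi_-\rangle/\langle0|\psi_-\rangle$, which is bounded. Hence $f'(-\alpha)/f(-\alpha)=-\alpha+O(1)$, and

$$\frac{M_jf}{f}(-\alpha)=\frac{2\alpha(k_j-1)}{1-i\rho_j}+O(1).$$

This is $o(\alpha)$ for $j=1$ and has modulus $\Theta(\alpha)$ for $j=2$. Now $M_2f/f=Q'/Q$ and $(M_1-M_2)f/f=\Delta$. Both $|Q'/Q|$ and $|\Delta|$ are therefore $\Theta(\alpha)$ at $z=-\alpha$. But Eq. (S5) then gives $|Q'/Q|=O(n/\alpha)=o(\alpha)$, a contradiction.

**The cubic phase.** We conclude that $|\rho|\to\infty$. Equation (S4) gives $k\to0$ and

$$\rho=\frac{X^2}{2i\nu}\,(1+o(1)).$$

The bound $\rho^2=O(X)$ shows that $X^3/\nu^2$ is bounded, and in particular that $n\to\infty$. Since $\rho$ is asymptotically imaginary,

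$$s=|[L_1,L_2^\dagger]|=\frac{|\operatorname{Re}\rho+i\operatorname{Im}\mu|}{|\rho|}\to0 .$$

Along a subsequence with $\alpha^3/n^2\to\tau$,

$$\frac{C'}{A'}=\lim\frac{\mu^2-\rho^2}{X}=\lim\frac{X^3}{4\nu^2}=\frac{\tau}{\sqrt2}.$$

In the momentum representation $x=i\partial_p$, so Eq. (S3) is a first-order differential equation. Its solutions are $e^{\pm i\gamma p^3}$ times the exponential of a quadratic polynomial. Square integrability gives

$$\chi_\pm=\|\chi_\pm\|\,e^{\pm i\gamma p^3}g_\pm$$

for normalized Gaussian states $g_\pm$. By Eq. (1) and reflection symmetry, $|\langle0|\chi_\pm\rangle|^2\le\Phi(\tau)\|\chi_\pm\|^2$. Substitution into Eq. (S2) yields $F_*\le\Phi(\tau)$. ∎

### S4. Proof of Theorem 1

For $\tau\in(0,\infty]$, every allowed count is $O(\alpha^{3/2})=o(\alpha^2)$. If the fidelity has a limit point above $1/2$, the Proposition applies to nearly optimal pure components. Using fewer than $n$ photons only increases the limiting ratio $\tau$, and $\Phi$ is decreasing. This proves the upper bound in Eq. (4). For $\tau=0$ that bound is trivial.

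For $0<\tau<\infty$, S2 attains $\Phi(\tau)$. For every $\tau$, a coherent state attains $1/2$. For $\tau=0$, apply S2 with the smaller count $\lceil(\alpha^3/\tau')^{1/2}\rceil$ and then let $\tau'\to0$.

Equation (5) follows from the continuity and strict monotonicity of $\Phi$. Attainability with an inefficient counter is shown next. ∎

### S5. Proof of Theorem 2

Put $\ell=1-\eta$. By Eq. (9), the probability of registering $m$ photons is

$$\frac{\eta^m\sqrt{(1-u)(1-v)}}{\pi}\,I_-,\qquad I_\pm=\int_0^\pi\frac{\lambda(\theta)^m\,d\theta}{[1\pm\ell\lambda(\theta)]^{m+1}}. \tag{S6}$$

Conditioned on this count, the even and odd parts of the signal have weights $(1\pm I_+/I_-)/2$, in some order. If $v\ge0$, the conditional probability that no photon was lost is at least $(1-\ell u)^{m+1}$.

**Achievability.** Fix $\tau<\tau_F$ and take $n=\lceil(\alpha^3/\tau)^{1/2}\rceil$. By S2, there is a choice $s\to0$ for which the ideal $n$-photon state has limiting fidelity strictly above $F$. Realize it with equal squeezers of parameter $r'$. Equations (9) and (11) give

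$$u,v=(1+o(1))\tanh^2r',\qquad P_n\ge(1-u)v^n .$$

For $\eta=1$, choose $r'=r$. Then $-\ln P_n\le(2+o(1))\,n\ln\coth r$.

For $\eta<1$, choose $\tanh^2r'=\varepsilon/n$. The conditional probability of losing no photon is at least $e^{-\ell\varepsilon}-o(1)$. A small fixed $\varepsilon$ therefore keeps the fidelity above $F$, which also completes Theorem 1. The count probability is at least

$$\eta^nP_n=\exp[-n\ln n-O(n)].$$

Letting $\tau\uparrow\tau_F$ gives the required lower bounds on $P(\alpha)$.

**Optimality.** Take any sequence of settings with $\alpha\to\infty$, and let $m$ be the smallest accepted count. Equations (9) and (10) give $P_k\le u^k$. The acceptance probability is therefore at most

$$\frac{u^m}{1-\tanh r}. \tag{S7}$$

Along a subsequence with $m>\alpha^{7/4}$, this is $\exp[-\Omega(\alpha^{7/4})]$, smaller than either value in Eq. (6). We may thus assume $m\le\alpha^{7/4}$.

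The heralded state is a mixture of pure states with count $m$ and the same $s$ (see Methods). One component has cat fidelity at least $F-o(1)$. The Proposition gives

$$s\to0,\qquad m\ge(1-o(1))\,n_\alpha .$$

In particular, $v>0$ eventually and $u/v\to1$.

For $\eta=1$, Eq. (10) now gives $u\le\tanh^2r+o(1)$. Equation (S7) yields the first case of Eq. (6).

For $\eta<1$, the signal is a mixture of an even and an odd state. Its fidelity with any pure state is at most the larger of their weights. Hence

$$2F-1\le\frac{I_+}{I_-}\le\Big(\frac{1-\ell v}{1+\ell v}\Big)^{m+1}\le e^{-2\ell vm}.$$

Thus $u=O(1/m)$, and Eq. (S7) is at most $\exp[-m\ln m+O(m)]$. This proves the second case.

Finally, if $s>0$ is fixed, the Proposition excludes every sequence of accepted counts with $m=o(\alpha^2)$. Equation (S7) then gives the last statement of the theorem. ∎

### S6. Proof of Theorem 3

Set

$$\sigma=\sqrt{8(1-F)},\qquad\alpha^5=\sigma n^4,\qquad c=\frac{81\sigma}{2560}.$$

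Let $n_2=\lfloor n/9\rfloor$, $n_1=n-n_2$ and $N_j=2n_j+1$.

**Cancelling the cubic phase.** Choose $b_1,b_2$ to satisfy

$$N_1b_1-N_2b_2=X+15\sqrt2\,c,\qquad N_1b_1^3-N_2b_2^3=120\sqrt2\,c. \tag{S8}$$

Write $b_j=\beta_jX/N_1$. Since $X^3/n^2\to\infty$, these equations converge to

$$\beta_1-\beta_2/8=1,\qquad\beta_1^3-\beta_2^3/8=0.$$

The solution $(4/3,8/3)$ has nonzero Jacobian determinant $3(\beta_1^2-\beta_2^2)/8$. The implicit function theorem gives solutions of Eq. (S8) for large $n$, with

$$b_1\sim\frac{3X}{4n},\qquad b_2\sim2b_1,\qquad N_1b_1\sim\frac{4X}{3},\qquad N_2b_2\sim\frac X3 .$$

Let $S_j$ be the fifth-degree polynomial in Eq. (14) for $(N_j,b_j)$. The omitted terms vanish pointwise, because $nb_j^7=O(n^{-2/5})$. The quintic coefficient of $S_1-S_2$ is

$$\frac{N_2b_2^5-N_1b_1^5}{40}\sim\frac{Xb_1^4}{10}\to4\sqrt2\,c .$$

Using $\mathrm{He}_5(z)=z^5-10z^3+15z$ and Eq. (S8), we obtain

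$$S_1(p)-S_2(p)=Xp+c\,\mathrm{He}_5(\sqrt2p)+o(1).$$

Put $a_j=\sqrt{N_j}\,b_j$ and

$$\Psi(p)=h_{n_1}(a_1p)\,h_{n_2}(a_2p)\,e^{-p^2/2}.$$

By Eq. (13), a multiple of $\Psi$ equals $\Psi_-+\Psi_++o(1)$ in $L^2$, where

$$\Psi_-=\cos\!\big[Xp+c\,\mathrm{He}_5(\sqrt2p)-(n_1-n_2)\pi/2\big]e^{-p^2/2},$$

$$\Psi_+=\cos\!\big[S_1+S_2-n\pi/2\big]e^{-p^2/2}.$$

As in S2, the normalized overlap of $\Psi_-$ with the cat of matching parity tends to

$$\mathbb E\cos[c\,\mathrm{He}_5(Z)]\ge1-60c^2>0 .$$

Its limiting fidelity is therefore at least

$$1-120c^2>1-\sigma^2/8=F. \tag{S9}$$

**Suppressing the sum frequency.** Split each cosine into two exponentials. Each resulting term $\Xi$ satisfies $\|(x\pm K)\Xi\|=o(X)$ for the appropriate sign, with $K=X$ for $\Psi_-$ and $K=5X/3$ for $\Psi_+$. This follows from $x=i\partial_p$, because all nonlinear phase coefficients are $O(n^{2/5})=o(X)$.

For fixed $L>0$, the function $y\mapsto e^{-Ly^2}$ is Lipschitz. Hence

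$$e^{-Lx^2/X^2}\,\Xi=e^{-LK^2/X^2}\,\Xi+o(1),$$

and

$$e^{-Lx^2/X^2}\Psi\ \propto\ \Psi_-+e^{-16L/9}\Psi_++o(1).$$

The norms of $\Psi_\pm$ are bounded, and that of $\Psi_-$ has a positive limit. Since Eq. (S9) is strict, we can fix $L$ so that the filtered state has cat fidelity above $F$ for all large $n$.

**Gaussian source and probability.** Write $\mathbf a=(a_1,a_2)$ and $\mathbf t=(t_1,t_2)$, and set $\Omega=1+a_1^2+a_2^2$ and $\varepsilon=2L/X^2$. By Eq. (12), the filtered state is proportional to the coefficient of $t_1^{n_1}t_2^{n_2}$ in

$$e^{\varepsilon\partial_p^2/2}\exp\!\Big(-\frac{\Omega p^2}{2}+\sqrt2\,p\,\mathbf a\cdot\mathbf t-\frac{\mathbf t\cdot\mathbf t}{2}\Big)\propto\exp\!\Big(\frac{-\Omega p^2/2+\sqrt2\,p\,\mathbf a\cdot\mathbf t+\varepsilon(\mathbf a\cdot\mathbf t)^2}{1+\varepsilon\Omega}-\frac{\mathbf t\cdot\mathbf t}{2}\Big).$$

After squeezing and rotating the signal, this generating function has the Bargmann form

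$$\exp\big(z\,\mathbf e\cdot\mathbf t+\tfrac12\mathbf t^{T}\mathsf C\,\mathbf t\big),\qquad\mathbf e=\frac{\mathbf a}{\sqrt{\Omega(1+\varepsilon\Omega)}},\qquad\mathsf C=\mathbf e\mathbf e^{T}-\mathsf I+\frac{2\varepsilon\,\mathbf a\mathbf a^{T}}{1+\varepsilon\Omega}.$$

Here $a_j^2=\Theta(n^{3/5})$, $a_1^2/a_2^2\to2$ and $\varepsilon\Omega\to0$. Thus $\mathbf e\to(\sqrt{2/3},\sqrt{1/3})$, and $\mathsf C$ stays bounded.

Replacing $\mathbf t$ by $\kappa\mathbf t$ leaves the normalized heralded state unchanged; this is the damping freedom of Ref. [8]. We can choose $\kappa>0$, independent of $n$, so that the symmetric $3\times3$ matrix in the exponent has norm at most $\tanh r$. By the Bloch–Messiah reduction [19], this Gaussian state is produced by three squeezed vacua with parameters at most $r$ and a passive interferometer. Its squared normalization factor is at least $\cosh^{-3}r$. No separate filter is needed.

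The probability of the counts $(n_1,n_2)$ is at least the contribution from the highest signal Fock component, $z^n$. For large $n$, this is at least

$$\frac{1}{\cosh^3r}\binom{n}{n_1}(\kappa e_1)^{2n_1}(\kappa e_2)^{2n_2}\ge\frac{(\kappa^2/4)^n}{\cosh^3r}.$$

Since $n=(\alpha^5/\sigma)^{1/4}$, the probability is at least $\exp[-O(\alpha^{5/4})]$. ∎
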